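\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Spectral asymmetry on a 3-torus via constant spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Take the Euclidean 3-torus with standard spin structure and perturb its
metric. Downes, Levitin and Vassiliev showed that the zero eigenvalue of the
massless Dirac operator does not move in the first approximation and found an
explicit nonlocal formula for its shift in the second. We give a short
elementary proof of their theorem. After an explicit change of coordinates,
constant spinors satisfy the perturbed Dirac equation up to a quadratic error,
so their Rayleigh quotient gives the eigenvalue up to a quartic error. The
formula then follows from Parseval's identity. We test the method on two
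families of metrics for which the eigenvalue is known exactly.
\end{abstract}

\section{Introduction}
\label{Introduction}

Let $\mathbb{T}^3=\mathbb{R}^3/(2\pi\mathbb{Z})^3$, with coordinates
$x^\alpha$, $\alpha=1,2,3$, and let $W$ be the massless Dirac operator
associated with a Riemannian metric on $\mathbb{T}^3$ and the standard spin
structure. For the Euclidean metric $W=-is^\alpha\partial_\alpha$, where
$\partial_\alpha:=\partial/\partial x^\alpha$,
\[
s^1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s^2:=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
s^3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and repeated indices, whatever their position, are summed from 1 to 3. The
kernel of this operator consists of the constant 2-columns, and the other
eigenvalues are $\pm\|m\|$, $m\in\mathbb{Z}^3\setminus\{0\}$. In particular,
the spectrum is invariant under change of sign.

The failure of such invariance, known as spectral asymmetry, has been studied
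since the work of Atiyah, Patodi and Singer \cite{aps}. Pf\"affle
\cite{pfaffle} exhibited it on certain flat 3-manifolds. Downes, Levitin and
Vassiliev \cite{dlv} produced it on the torus itself, by calculating how the
zero eigenvalue responds to a perturbation of the metric.

The proof in Sections 3--6 of \cite{dlv} has three stages. Rellich's
perturbation series is adapted to a double eigenvalue; the series is justified
by means of a resolvent expansion and a contour integral; and its second
coefficient, which involves the pseudoinverse of the unperturbed operator, is
evaluated. We know of no other proof. The result is quoted in the review
\cite{afv}, and the same scheme was later applied to the 3-sphere \cite{flv}
and to nonzero eigenvalues of the axisymmetric problem on the torus \cite{bp}.

The present paper does without all three stages. The reason is that the term
containing the pseudoinverse depends on the coordinates, and in suitable
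coordinates it is absent. If these are chosen at the outset, the unperturbed
eigenfunctions need no correction, and all that remains of the analysis is the
Poincar\'e and Cauchy--Schwarz inequalities.

The ingredients are not new. The coordinates come from the Berger--Ebin
decomposition of a symmetric tensor \cite{berger_ebin}, a customary tool in
the study of metrics close to one with a parallel spinor, see, for example,
\cite{dww}. Their usefulness here can be read off from the formula of
Bourguignon and Gauduchon \cite{bg} for the first variation of the Dirac
operator. The symmetric coframe and the evaluation of the Rayleigh quotient of
a constant column are taken from \cite{dlv}, Lemma~\ref{operator lemma} is
formulae (6.1) and (8.1) of \cite{cdv}, and Lemma~\ref{estimate lemma} is an
estimate of Kato--Temple type \cite{kato}. What we contribute is their
combination. Each ingredient that we use is proved below, starting from the
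definition and basic properties of~$W$.

\section{Main result}
\label{Main result}

Let $g_{\alpha\beta}(x;\epsilon)$ be a metric on $\mathbb{T}^3$, jointly
smooth in $x$ and a small real parameter~$\epsilon$, with
\[
g_{\alpha\beta}(x;\epsilon)
=\delta_{\alpha\beta}+\epsilon h_{\alpha\beta}(x)+O(\epsilon^2).
\]
All expansions of this kind are Taylor expansions of smooth functions of
$(x,\epsilon)$, so they are uniform in $x$ and can be differentiated in $x$.
We write
\[
\hat\varphi(m):=\frac1{(2\pi)^3}\int_{\mathbb{T}^3}
e^{-im_\alpha x^\alpha}\varphi(x)\,dx,\qquad m\in\mathbb{Z}^3,
\]
so that $\hat\varphi(0)$ is the mean value of $\varphi$. The symbol
$\varepsilon_{\alpha\beta\gamma}$ is totally antisymmetric, with
$\varepsilon_{123}=1$.

Our goal is Theorem 2.1 of \cite{dlv}, which reads as follows.

\begin{theorem}
\label{main theorem}
The eigenvalue $\lambda_0(\epsilon)$ of smallest modulus of the massless Dirac
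operator of the metric $g_{\alpha\beta}(x;\epsilon)$ satisfies
\begin{equation}
\label{main formula}
\lambda_0(\epsilon)=c\,\epsilon^2+O(\epsilon^3)
\quad\text{as}\quad\epsilon\to0,
\end{equation}
where
\begin{equation}
\label{formula for c}
c=\frac i{16}\,\varepsilon_{\alpha\beta\gamma}
\sum_{m\in\mathbb{Z}^3\setminus\{0\}}
\left(\delta_{\mu\nu}-\frac{m_\mu m_\nu}{\|m\|^2}\right)
m_\alpha\,\hat h_{\beta\mu}(m)\,\overline{\hat h_{\gamma\nu}(m)}\,.
\end{equation}
\end{theorem}

We make three comments on the statement and its proof.

\begin{itemize}
\item
The proof shows that, for small $\epsilon$, the eigenvalue
$\lambda_0(\epsilon)$ is double and is the only one in $[-\frac12,\frac12]$.
Thus it is well defined, and if $c\ne0$ the spectrum is asymmetric for all
small $\epsilon\ne0$.
\item
The nonlocal factor in brackets in (\ref{formula for c}) comes entirely from
the change of coordinates. In the new coordinates $c$ is the mean value of a
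local expression, see (\ref{expansion of f}).
\item
We obtain $\lambda_0(\epsilon)$ as an explicit integral with error
$O(\epsilon^4)$, see (\ref{sharper formula}). This determines the cubic term
in (\ref{main formula}) as well.
\end{itemize}

Sections \ref{preliminaries}--\ref{estimate} contain one lemma each, and
Theorem~\ref{main theorem} is deduced from these in Section~\ref{proof}. The
examples in Section~\ref{examples} are not needed for the proof.

\section{Constant spinors I: preliminaries}
\label{preliminaries}

By a \emph{frame} we mean a triple of $g$-orthonormal vector fields
$e_j=e_j{}^\alpha\partial_\alpha$ which are smooth in $(x,\epsilon)$ and equal
to $\partial_j$ when $\epsilon=0$. The dual \emph{coframe} is
$e^j=e^j{}_\alpha\,dx^\alpha$, and
$\rho:=\det e^j{}_\alpha=\sqrt{\det g_{\alpha\beta}}$. The massless Dirac
operator for the standard spin structure acts on columns
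$v:\mathbb{T}^3\to\mathbb{C}^2$ and is defined by
\begin{equation}
\label{definition of W}
W:=-is^j\Bigl(e_j+\frac14\,\omega_{jkl}\,s^ks^l\Bigr),
\qquad
\omega_{jkl}:=g(e_k,\nabla_{e_j}e_l)=-\omega_{jlk}\,,
\end{equation}
where $\nabla$ is the Levi-Civita connection.

We take for granted only the two standard facts which give meaning to the
spectrum of $W$, see \cite{lm} or Appendix A of \cite{cdv}. First, $W$ is
self-adjoint with respect to the measure $\rho\,dx$, with discrete spectrum
and smooth eigenfunctions. Second, the spectrum does not depend on the frame,
since a change of frame conjugates $W$ by an $\mathrm{SU}(2)$-valued function.

The operator $A=A(\epsilon):=\rho^{1/2}\,W\rho^{-1/2}$ has the same spectrum
as $W$ and is self-adjoint with respect to the inner product
$\langle v,w\rangle:=(2\pi)^{-3}\int_{\mathbb{T}^3}w^*v\,dx$. From now on the
norm of a column-function is the one given by this inner product.

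\begin{lemma}
\label{operator lemma}
We have
\begin{equation}
\label{formula for A}
A=-is^j\Bigl(e_j{}^\alpha\partial_\alpha
+\frac12(\partial_\alpha e_j{}^\alpha)\Bigr)+f,
\qquad
f:=\frac1{4\rho}\,\varepsilon_{\alpha\beta\gamma}\,
(\partial_\alpha e^j{}_\beta)\,e^j{}_\gamma\,.
\end{equation}
\end{lemma}

\emph{Proof\ }
Substitute the identity
$s^js^ks^l=i\varepsilon_{jkl}+\delta_{jk}s^l-\delta_{jl}s^k+\delta_{kl}s^j$
into (\ref{definition of W}). Since
$\omega_{jjl}=\operatorname{div}_ge_l
=\partial_\alpha e_l{}^\alpha+e_l(\ln\rho)$, the result is
\[
W=-is^j\Bigl(e_j+\frac12(\partial_\alpha e_j{}^\alpha)
+\frac12e_j(\ln\rho)\Bigr)+\frac14\,\varepsilon_{jkl}\,\omega_{jkl}\,.
\]
Conjugation by $\rho^{1/2}$ cancels the term with $\ln\rho$. Finally,
$de^k(e_j,e_l)=-e^k([e_j,e_l])=\omega_{lkj}-\omega_{jkl}$, whence
\[
4f=(de^k\wedge e^k)(e_1,e_2,e_3)
=\frac12\,\varepsilon_{jlk}\,de^k(e_j,e_l)
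=\varepsilon_{jkl}\,\omega_{jkl}\,.\qquad\square
\]

For a constant column $u$ formula (\ref{formula for A}) gives
\begin{equation}
\label{A on constants}
Au=\Bigl(f-\frac i2(\partial_\alpha e_j{}^\alpha)s^j\Bigr)u,
\qquad
\langle u,Au\rangle=\hat f(0)\,\|u\|^2,
\end{equation}
the second identity holding because $f$ is real and derivatives have zero
mean.

\section{Constant spinors II: choice of coordinates}
\label{coordinates}

We now arrange that both $f$ and $\partial_\alpha e_j{}^\alpha$ are
$O(\epsilon^2)$. Regard $m\ne0$ as a column and let
$\Pi=\Pi(m):=I-mm^T/\|m\|^2$ be the orthogonal projection onto $m^\perp$.
Define a tensor field $t$ and a vector field $X$ by $\hat t(0):=\hat h(0)$,
$\hat X(0):=0$ and
\begin{equation}
\label{t and X}
\hat t(m):=\Pi\,\hat h(m)\,\Pi,
\qquad
\hat X(m):=-\frac i{2\|m\|^2}\,(I+\Pi)\,\hat h(m)\,m,
\qquad m\ne0.
\end{equation}
These coefficients decay rapidly and turn into their complex conjugates under
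$m\mapsto-m$, so $t$ and $X$ are smooth and real. Moreover, $t$ is symmetric,
and $\partial_\alpha t_{\beta\alpha}=0$ because $\Pi m=0$. For small
$\epsilon$ the map $\Phi_\epsilon(x):=x-\epsilon X(x)$ is a diffeomorphism of
$\mathbb{T}^3$.

\begin{lemma}
\label{coordinate lemma}
The metric $\tilde g:=\Phi_\epsilon^*g$ has the same Dirac spectrum as $g$,
and
\begin{equation}
\label{new metric}
\tilde g_{\alpha\beta}
=\delta_{\alpha\beta}+\epsilon t_{\alpha\beta}+O(\epsilon^2).
\end{equation}
\end{lemma}

\emph{Proof\ }
As $\Phi_0$ is the identity, the pullback of a frame for $g$ is a frame
for~$\tilde g$. Definition (\ref{definition of W}) does not involve
coordinates, so $v\mapsto v\circ\Phi_\epsilon$ intertwines the two Dirac
operators. By the chain rule,
\[
\tilde g_{\alpha\beta}=\delta_{\alpha\beta}
+\epsilon\,(h_{\alpha\beta}-\partial_\alpha X_\beta-\partial_\beta X_\alpha)
+O(\epsilon^2).
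\]
This is (\ref{new metric}), because for $m\ne0$
\[
i\hat Xm^T+im\hat X^T
=\frac12(I+\Pi)\hat h(I-\Pi)+\frac12(I-\Pi)\hat h(I+\Pi)
=\hat h-\Pi\hat h\Pi.\qquad\square
\]

Henceforth $A$ is the operator of the metric $\tilde g$. As coframe we take
the positive symmetric square root of the matrix $\tilde g$, which we write as
$I+b$. Thus
\[
e^j{}_\alpha=\delta_{j\alpha}+b_{j\alpha},
\qquad
b=\frac\epsilon2\,t+O(\epsilon^2),
\qquad
e_j{}^\alpha=\delta_{j\alpha}-\frac\epsilon2\,t_{j\alpha}+O(\epsilon^2).
\]
Since $t$ is divergence-free, $\partial_\alpha e_j{}^\alpha=O(\epsilon^2)$.
Since $b$ is symmetric,
$\varepsilon_{\alpha\beta\gamma}\,\partial_\alpha b_{\gamma\beta}=0$, so that
\begin{equation}
\label{expansion of f}
f=\frac{\varepsilon_{\alpha\beta\gamma}\,
(\partial_\alpha b_{\beta j})\,b_{\gamma j}}{4\det(I+b)}
=\frac{\epsilon^2}{16}\,\varepsilon_{\alpha\beta\gamma}\,
(\partial_\alpha t_{\beta j})\,t_{\gamma j}+O(\epsilon^3).
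\end{equation}
Therefore, by (\ref{A on constants}),
\begin{equation}
\label{residual}
r:=\max\bigl\{\|Au\|:\ u\text{ constant},\ \|u\|=1\bigr\}=O(\epsilon^2).
\end{equation}

\section{Constant spinors III: error estimate}
\label{estimate}

\begin{lemma}
\label{estimate lemma}
For small $\epsilon$ the operator $A$ has exactly one eigenvalue
$\lambda_0(\epsilon)$ in $[-\frac12,\frac12]$. It is double and satisfies
$|\lambda_0(\epsilon)-\hat f(0)|\le4r^2$.
\end{lemma}

\emph{Proof\ }
Let $w$ be a smooth column with zero mean. As
$(s^\alpha m_\alpha)^2=\|m\|^2$, Parseval's identity gives
$\|A(0)w\|^2=\sum_\alpha\|\partial_\alpha w\|^2\ge\|w\|^2$. The coefficients
of $A-A(0)$ are $O(\epsilon)$, so for small $\epsilon$ we have
$\|(A-A(0))w\|\le\frac14\|A(0)w\|$ for all such $w$, and hence
\begin{equation}
\label{gap}
\|Aw\|\ge\tfrac34\|w\|\qquad\text{whenever}\qquad\hat w(0)=0.
\end{equation}
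By (\ref{residual}) we may also assume that $r\le\frac14$.

Let $\lambda$ be an eigenvalue of smallest modulus. The spectral theorem gives
$|\lambda|\,\|u\|\le\|Au\|$ for all smooth $u$, so $|\lambda|\le r$. Write a
corresponding eigenfunction as $v=u+w$, with $u$ constant and $w$ of zero
mean. Then
\[
\tfrac12\|w\|\le\|(A-\lambda)w\|=\|(A-\lambda)u\|\le2r\|u\|,
\]
and, in particular, $u\ne0$. By self-adjointness and (\ref{A on constants}),
\[
\lambda\|u\|^2=\langle Av,u\rangle=\langle v,Au\rangle
=\hat f(0)\,\|u\|^2+\langle w,Au\rangle.
\]
The last term has modulus at most $4r^2\|u\|^2$, so
$|\lambda-\hat f(0)|\le4r^2$.

It remains to count eigenvalues. Let $V$ be the span of the eigenfunctions
with eigenvalues in $[-\frac12,\frac12]$. By (\ref{gap}), no nonzero element
of $V$ has zero mean, so $\dim V\le2$. The map
$(v_1,v_2)^T\mapsto(-\overline{v_2},\overline{v_1})^T$ commutes with the
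matrices $is^j$ and therefore, by (\ref{formula for A}), with $A$. It sends
$v$ to an eigenfunction which is orthogonal to $v$ and has the same eigenvalue
$\lambda$. These two eigenfunctions span $V$.~$\square$

\section{Proof of Theorem \ref{main theorem}}
\label{proof}

Lemmas \ref{coordinate lemma} and \ref{estimate lemma}, together with
(\ref{expansion of f}) and (\ref{residual}), give
\begin{equation}
\label{sharper formula}
\lambda_0(\epsilon)=\frac1{(2\pi)^3}\int_{\mathbb{T}^3}
\frac{\varepsilon_{\alpha\beta\gamma}\,
(\partial_\alpha b_{\beta j})\,b_{\gamma j}}{4\det(I+b)}\,dx+O(\epsilon^4).
\end{equation}
Expanding the integrand as in (\ref{expansion of f}) and applying Parseval's
identity, we obtain (\ref{main formula}) with
\[
c=\frac i{16}\sum_{m\ne0}\varepsilon_{\alpha\beta\gamma}\,m_\alpha\,
\hat t_{\beta j}(m)\,\overline{\hat t_{\gamma j}(m)}
=\frac i{16}\sum_{m\ne0}\operatorname{tr}\bigl(J\,\hat t\,\hat t^*\bigr),
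\qquad
J_{\gamma\beta}:=\varepsilon_{\alpha\beta\gamma}\,m_\alpha\,.
\]
We have $Jm=0$ and $m^TJ=0$, so $\Pi J\Pi=J$. Hence, by (\ref{t and X}),
\[
\operatorname{tr}\bigl(J\,\hat t\,\hat t^*\bigr)
=\operatorname{tr}\bigl(J\,\Pi\hat h\Pi\hat h^*\Pi\bigr)
=\operatorname{tr}\bigl(J\,\hat h\Pi\hat h^*\bigr)
=\varepsilon_{\alpha\beta\gamma}\,m_\alpha\,
\hat h_{\beta\mu}\,\Pi_{\mu\nu}\,\overline{\hat h_{\gamma\nu}}\,,
\]
which yields (\ref{formula for c}).~$\square$

\section{Examples of quadratic and quartic dependence}
\label{examples}

We check the method against the two exactly solvable families from Sections 8
and 9 of \cite{dlv}.

The first family is $g=(I+b)^2$ with
\[
b=\epsilon\begin{pmatrix}
0&0&0\\
0&\cos x^1&\sin x^1\\
0&\sin x^1&-\cos x^1
\end{pmatrix}.
\]
Here $X=0$ and $\partial_\alpha e_j{}^\alpha=0$, and the function
(\ref{expansion of f}) does not depend on $x$. By (\ref{A on constants}) the
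constant columns are exact eigenfunctions, and
\[
\lambda_0(\epsilon)=f=-\frac{\epsilon^2}{2(1-\epsilon^2)}\,,
\]
which is the value found in \cite{dlv}.

The second family is
\[
g=[dx^1+\epsilon\,n_\alpha dx^\alpha]^2+[dx^2]^2+[dx^3]^2,
\qquad n:=(0,\cos x^1,\sin x^1).
\]
Here $t=0$. For any family with $t=0$ we have $b=O(\epsilon^2)$, so
(\ref{sharper formula}) shows at once that
$\lambda_0(\epsilon)=O(\epsilon^4)$. In the present case
$X=(0,\sin x^1,-\cos x^1)$, and pulling back the metric gives
\[
b_{\alpha\beta}=\frac{\epsilon^2}2\,
(n_\alpha n_\beta-\delta_{1\alpha}\delta_{1\beta})+O(\epsilon^3).
\]
Consequently $f=-\epsilon^4/16+O(\epsilon^5)$ and
$\partial_\alpha e_j{}^\alpha=O(\epsilon^3)$, so $r=O(\epsilon^3)$.
Lemma~\ref{estimate lemma} now gives
\[
\lambda_0(\epsilon)=-\frac{\epsilon^4}{16}+O(\epsilon^5),
\]
which matches the exact value
$\frac14\bigl(2\sqrt{1+\epsilon^2}-2-\epsilon^2\bigr)$ found in \cite{dlv}.

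\end{document}
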